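\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\K{\mathbb{K}}
\newcommand\N{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cG{\mathcal{G}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\ord{\operatorname{ord}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Tor{\operatorname{Tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Symbolic powers of binomial edge ideals]{Symbolic powers of binomial edge ideals: cut vertices, cycles and cones}
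\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equality of the symbolic and ordinary powers of a binomial edge ideal is decided by the blocks of the graph, with whiskers attached. For all cactus graphs and all block graphs we find exactly which powers agree. In characteristic zero we also show that the equality is preserved by cones and joins.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a finite simple graph and let $J_G$ be its binomial edge ideal, as defined in \cite{HHHKR} and \cite{Oh1}. The Cohen--Macaulay binomial edge ideals have recently been characterized by Bolognini, Macchia and Strazzanti \cite{BMS}. Two constructions from \cite{RR} have been central in that subject: gluing two graphs at a simplicial vertex, and taking a cone. Rinaldo and Sarkar \cite{RS} determined how the level and pseudo-Gorenstein properties behave under both, and derived several classifications from this. Saha and Sengupta \cite{SS} treated arbitrary cut vertices, and reduced the study of accessible graphs to blocks with whiskers. Here we carry out the same program for the powers of $J_G$.

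The problem is to decide when $J_G^{(k)}=J_G^k$. For monomial edge ideals the answer is classical. All symbolic powers are ordinary exactly when the graph is bipartite \cite{SVV}, and the first failure is governed by the shortest odd cycle \cite{RTY}. For binomial edge ideals the equality has been proved one family at a time: for complete multipartite graphs \cite{Oh2}, closed graphs \cite{EH}, Cohen--Macaulay net-free block graphs \cite{ERT}, and caterpillars and some related graphs \cite{JBR}. Ene, Rinaldo and Terai \cite[Question 5.6]{ERT} asked whether it holds for every graph with no induced net, that is, no induced triangle with a whisker at each vertex. Amalore Nambi and Selvaraja \cite{AS} showed that every odd cycle with a whisker at each vertex is an obstruction, so the answer is negative. They also proved the equality for cycles and for certain graphs with at most two vertices of degree greater than two. These results do not cover all trees.

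Our main tool is a reduction theorem that holds for every graph over every field. Put
\[
\tau(G)=\sup\{k : J_G^{(j)}=J_G^j \text{ for all } j\le k\}\in\{1,2,\dots,\infty\}.
\]
For a block $B$ of $G$, let $\overline B$ be $B$ with one whisker attached at each cut vertex of $G$ lying in $B$. We prove in Theorem \ref{thm:blocks} that
\[
\tau(G)=\min_B\tau(\overline B).
\]
In Section \ref{sec:whiskers} we translate a whisker into a bound on the number of times that a vertex may be used in a product of edge binomials. In Section \ref{sec:cut} we view a cut vertex as a point moving on $\PP^1$. The symbolic powers become spaces of sections of vector bundles, and gluing graphs corresponds to tensoring bundles. No Gr\"obner basis is needed.

Section \ref{sec:cycles} settles cycles with whiskers. In Section \ref{sec:cactus} we deduce the analogue of the theorems of \cite{SVV,RTY} for all graphs whose blocks are cycles or complete graphs. For these graphs $J_G^{(k)}=J_G^k$ if and only if there is no odd cycle of length less than $2k$ consisting of cut vertices (Theorem \ref{thm:cactus}). In particular the equality holds for all trees and all bipartite cactus graphs, and the question of Ene, Rinaldo and Terai has a positive answer for block graphs.

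Section \ref{sec:joins} treats the second construction. In characteristic zero, $\tau(G_1*G_2)=\min\{\tau(G_1),\tau(G_2)\}$ for every join. Hence the equality holds for all $P_4$-free graphs, and for the level and pseudo-Gorenstein cones of \cite{RS}.

We do not obtain a classification of all graphs. What remains is the case of a single block with whiskers. In the last section we show that whiskered odd cycles are not the only obstructions there, even among chordal, bipartite or weakly closed graphs.

\section{Colourings and whiskers}\label{sec:whiskers}
We begin with notation. A \emph{block} of $G$ is a maximal connected subgraph having no cut vertex of its own. To attach a \emph{whisker} at $v$ is to add a new vertex adjacent only to $v$. For $X\subseteq V(G)$, the graph $G^X$ is $G$ with one whisker at each vertex of $X$, and $G^v=G^{\{v\}}$.

Let $S=S_G=\K[x_u,y_u:u\in V(G)]$, graded by $\N^{V(G)}$. We think of $(x_u,y_u)$ as a vector in $\K^2$, also called $u$. A \emph{bracket} is a polynomial $[u,w]=x_uy_w-x_wy_u$, and $J_G$ is generated by the brackets of the edges of $G$. Ordinary and symbolic powers with exponent at most $0$ are the unit ideal. The ideal $J_G$ is radical, its minimal primes are sums of ideals of variables and of generic $2$-minors \cite{HHHKR}, and $J_G^{(k)}$ is the intersection of their $k$-th powers \cite{EH}. So both kinds of powers commute with field extension, and we assume that $\K$ is algebraically closed.

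A \emph{colouring} $\varphi$ of $G$ assigns to each vertex either the zero subspace or a line of $\K^2$, in such a way that adjacent vertices with nonzero colours have the same colour. Let $Q_\varphi\subseteq S$ be the ideal of the linear space $\{u\in\varphi(u)\text{ for all }u\}$. Let $\ord_\varphi$ be the $Q_\varphi$-adic order, which is a valuation. The zero set of $J_G$ is the union of these linear spaces. By the Zariski--Nagata theorem \cite{EiH}, a symbolic power of a radical ideal in $S$ consists of the polynomials having at least the given multiplicity at every point of the zero set. Therefore
\begin{equation}\label{eq:ZN}
J_G^{(k)}=\{f\in S:\ord_\varphi f\ge k\text{ for every colouring }\varphi\}.
\end{equation}
In \eqref{eq:ZN} we may require the added leaves of $G^X$ to have nonzero colours. Indeed, a leaf coloured zero can be given a nonzero colour, and this makes $Q_\varphi$ smaller. Note also that if $\varphi(v)=0$ and $f$ is homogeneous of degree $d$ in $v$, then $\ord_\varphi f$ is $d$ plus the least order of a coefficient of $f$ as a polynomial in $x_v,y_v$.

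Our filtrations are decreasing, start with the whole space in index $0$, and end with zero. For filtrations $F_1,F_2$ of finite-dimensional spaces $M_1,M_2$, put
\[
(F_1*F_2)^k=\sum_{a+b=k}F_1^a\otimes F_2^b\subseteq M_1\otimes M_2.
\]
The next lemma is a form of the binomial expansion of symbolic powers \cite{HNTT}.

\begin{lemma}\label{lem:conv}
If $F_1=\bigcap_\varphi F_{1,\varphi}$ and $F_2=\bigcap_\psi F_{2,\psi}$, then $F_1*F_2=\bigcap_{\varphi,\psi}F_{1,\varphi}*F_{2,\psi}$.
\end{lemma}
\begin{proof}
Fix $\psi$ and a basis $(m_i)$ of $M_2$ adapted to $F_{2,\psi}$, with $m_i$ of order $o_i$. Then $\sum f_i\otimes m_i$ lies in $(F_{1,\varphi}*F_{2,\psi})^k$ exactly when $f_i\in F_{1,\varphi}^{k-o_i}$ for all $i$. So the intersection over $\varphi$ is $F_1*F_{2,\psi}$. Now repeat the argument with the factors exchanged.
\end{proof}

The following facts are known; see \cite[Lemma 2.5 and Proposition 2.6]{AS}.

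\begin{lemma}\label{lem:induced}
If $H$ is an induced subgraph of $G$ and $J_G^{(k)}=J_G^k$, then $J_H^{(k)}=J_H^k$. Moreover, $\tau(G_1\sqcup G_2)=\min\{\tau(G_1),\tau(G_2)\}$.
\end{lemma}
\begin{proof}
By \eqref{eq:ZN}, $J_H^{(k)}\subseteq J_G^{(k)}=J_G^k$. Setting the vertices outside $H$ equal to zero gives the first claim. By Lemma \ref{lem:conv}, $J_{G_1\sqcup G_2}^{(k)}=\sum_{a+b=k}J_{G_1}^{(a)}J_{G_2}^{(b)}$, and the second claim follows.
\end{proof}

\begin{definition}
A \emph{capacity} on $G$ is a function $c\colon V(G)\to\N\cup\{\infty\}$. Write $c(T)=\sum_{u\in T}c(u)$. Let $J_G^k(c)$ be the ideal generated by those products of $k$ edge brackets, repetitions allowed, in which each vertex $u$ occurs in at most $c(u)$ factors. Put
\[
U_G^k(c)=\bigcap_{T\subseteq V(G),\ c(T)<\infty}J_{G-T}^{(k-c(T))}S.
\]
\end{definition}
Clearly $J_G^k(c)\subseteq U_G^k(c)$. For $c\equiv\infty$ this is the inclusion $J_G^k\subseteq J_G^{(k)}$.

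\begin{proposition}\label{prop:whisker}
Let $X\subseteq V(G)$. Suppose that $J_G^j(c)=U_G^j(c)$ for all $j\le k$ and all capacities $c$ that are infinite outside $X$. Then $\tau(G^X)\ge k$.
\end{proposition}
\begin{proof}
We attach the whiskers one at a time. Let $G'=G^v$, with new leaf $\ell$, and let $c$ be a capacity on $G'$ with $c(v)=c(\ell)=\infty$. Let $c_a$ be the capacity on $G$ obtained by giving $v$ the value $a$. It suffices to prove the following: if $J_G^j(c_a)=U_G^j(c_a)$ for all $j\le k$ and $a\in\N$, then $J_{G'}^j(c)=U_{G'}^j(c)$ for all $j\le k$.

We use induction on $j$, the case $j=0$ being trivial. Let $f\in U_{G'}^j(c)$ be multihomogeneous, of degree $a$ in $v$ and $b$ in $\ell$. Let $\pi\colon S_{G'}\to S_G$ be the substitution $\ell\mapsto v$. We claim that $\pi f\in U_G^j(c_a)$. Take $T$ with $c(T)<\infty$, and put $m=j-c(T)$. A colouring of $G-T$ extends to $G'-T$ by giving $\ell$ the colour of $v$, so $\pi f\in J_{G-T}^{(m)}S_G$. A colouring of $G-T-v$ extends by giving $v$ the colour zero and $\ell$ an arbitrary line. As this line varies, we see that all coefficients of $f$, as a polynomial in $v$ and $\ell$, have order at least $m-a$. So $\pi f\in J_{G-T-v}^{(m-a)}S_G$, which proves the claim.

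Hence $\pi f=\sum g_ip_i$, where the $p_i$ are generators of $J_G^j(c_a)$ and the terms are multihomogeneous. Each $p_i$ has degree at most $a$ in $v$, so $g_i$ has degree at least $b$ in $v$. Choose a multihomogeneous $\tilde g_i$ of degree $b$ in $\ell$ with $\pi\tilde g_i=g_i$. Then $f-\sum\tilde g_ip_i$ vanishes whenever $\ell$ is a multiple of $v$, so it equals $[v,\ell]f_1$ for some $f_1$. It also lies in $U_{G'}^j(c)$. Since $\ord_\varphi[v,\ell]=1$ whenever $\varphi(\ell)\ne0$, we get $f_1\in U_{G'}^{j-1}(c)=J_{G'}^{j-1}(c)$. Thus $f\in J_{G'}^j(c)$.
\end{proof}

\section{Decomposition at a cut vertex}\label{sec:cut}
Fix a vertex $v$ of $G$ and put $H=G-v$. We write $J_G^j(e)$ and $U_G^j(e)$ for the ideals given by the capacity that is $e$ at $v$ and $\infty$ elsewhere. Thus $U_G^j(e)=J_G^{(j)}\cap J_H^{(j-e)}S$.

Let $M$ be a multigraded component of $S_H$, and put $A^i=M\cap J_H^{(i)}$. For a line $\lambda\in\PP^1$, let $\Gamma^j(\lambda)$ be the set of $g\in M$ such that $\ord_\psi g\ge j$ for every colouring $\psi$ of $H$ that extends to $G$ by $v\mapsto\lambda$. Then $A^j\subseteq\Gamma^j(\lambda)$. The group $\mathrm{GL}_2$ acts on $M$, preserves each $A^i$, and permutes the $\Gamma^j(\lambda)$ according to its transitive action on $\PP^1$. Hence, for $j,e\ge0$, the spaces
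\[
\Gamma^j(\lambda)\cap A^{j-e}
\]
are the fibres of a subbundle $\cF^{j,e}$ of $M\otimes\cO_{\PP^1}$. We identify the sections of $M\otimes\cO(d)$ with the elements of $M\otimes\K[x_v,y_v]_d\subseteq S$.

\begin{lemma}\label{lem:sections}
An element $f\in M\otimes\K[x_v,y_v]_d$ is a section of $\cF^{j,e}(d)$ if and only if $f\in J_H^{(j-e)}S$ and $\ord_\varphi f\ge j$ for all colourings $\varphi$ of $G$ with $\varphi(v)\neq0$. Consequently, inside $M\otimes\K[x_v,y_v]_d$:
\begin{enumerate}
\item for $d\ge e$, the sections of $\cF^{j,e}(d)$ are the elements of $U_G^j(e)$;
\item the sections of $\cF^{j,d}(d)$ are the elements of $J_G^{(j)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ``if'' part follows by evaluating $v$ at a nonzero vector. Conversely, let $f$ be a section. Its coefficients lie in $A^{j-e}$. Let $\varphi(v)\ne0$; we may assume that $\varphi(v)$ is spanned by $(1,0)$. Let $Z$ be the set of vertices of $H$ having this colour. For $s\in\K$, let $\psi_s$ be obtained from $\varphi|_H$ by giving $Z$ the colour spanned by $(1,s)$. This colouring extends to $G$ by $v\mapsto\langle(1,s)\rangle$, so $f(1,s)\in Q_{\psi_s}^j$ for all $s$.

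The substitution $y_u\mapsto y_u+sx_u$ $(u\in Z)$ carries $Q_{\psi_s}$ to $Q_{\psi_0}$. As $\K$ is infinite, it carries $f(1,s)$ to a polynomial in $s$ with coefficients in $Q_{\psi_0}^j$. Undoing it, we get $f(1,s)\in(Q_{\psi_0},s)^j$ in $S_H[s]$. Put $s=y_v/x_v$ and clear denominators. Since $\ord_\varphi x_v=0$, this gives $\ord_\varphi f\ge j$.

Finally, $\ord_\varphi f\ge j$ for all $\varphi$ with $\varphi(v)=0$ if and only if $f\in J_H^{(j-d)}S$. This gives (1) and (2).
\end{proof}

\begin{lemma}\label{lem:generated}
Suppose that $\tau(G^v)\ge k$. Then, for all $M$, all $j\le k$ and all $e\ge0$, the bundle $\cF^{j,e}(e)$ is globally generated and its sections lie in $J_G^j(e)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:induced} and \ref{lem:sections}(2), the sections are the elements of $J_G^j$ in $M\otimes\K[x_v,y_v]_e$. Having degree $e$ in $v$, they lie in $J_G^j(e)$.

By equivariance it suffices to prove generation at the point spanned by $(1,0)$. Let $g$ be in the fibre there. For large $d$ there is a section $\sigma$ of $\cF^{j,e}(d)$ with $\sigma(1,0)=g$. Let $\ell$ be the new leaf of $G^v$, and put
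\[
f=x_v^e\,\sigma(x_\ell,y_\ell).
\]
Let $\varphi$ be a colouring of $G^v$ with $\varphi(\ell)\ne0$. If $\varphi(v)=0$, then $\ord_\varphi f\ge e+(j-e)$. Otherwise $\varphi(v)=\varphi(\ell)$, and $\ord_\varphi f\ge j$ by Lemma \ref{lem:sections}, with $\ell$ in the role of $v$. So $f\in J_{G^v}^{(j)}=J_{G^v}^j$.

Write $f$ as a sum of multihomogeneous multiples of products of $j$ edge brackets. Discard the terms in which one of these brackets is $[v,\ell]$, and put $\ell=(1,0)$ in the others. The result is an element $h\in J_G^j$ of degree $e$ in $v$, hence a section of $\cF^{j,e}(e)$. The discarded terms vanish at $v=\ell=(1,0)$, so $h(1,0)=g$.
\end{proof}

We shall use two consequences of the splitting of vector bundles on $\PP^1$. If $\mathcal E$ is globally generated, then $H^1(\mathcal E(d))=0$ for $d\ge-1$. If $\mathcal E$ and $\mathcal E'$ are globally generated, then $H^0(\mathcal E)\otimes H^0(\mathcal E')\to H^0(\mathcal E\otimes\mathcal E')$ is surjective.

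\begin{theorem}\label{thm:glue}
Let $G=G_1\cup\dots\cup G_r$, where $V(G_i)\cap V(G_j)=\{v\}$ for $i\ne j$. Then
\[
\tau(G^v)=\min_i\tau(G_i^v).
\]
\end{theorem}
\begin{proof}
The inequality $\le$ is Lemma \ref{lem:induced}. For the other one we may assume $r=2$. Suppose that $\tau(G_1^v),\tau(G_2^v)\ge k$. A subscript $1$ or $2$ will indicate an object attached to $G_1$ or $G_2$. Write $M=M_1\otimes M_2$. The colourings of $H$ that extend by $v\mapsto\lambda$ are the pairs of such colourings of $H_1$ and $H_2$. So Lemma \ref{lem:conv} gives
\begin{equation}\label{eq:conv}
A=A_1*A_2,\qquad \Gamma(\lambda)=\Gamma_1(\lambda)*\Gamma_2(\lambda).
\end{equation}

\noindent\emph{Claim:} $H^0(\cF^{j,e}(d))\subseteq J_G^j(e)$ whenever $j\le k$ and $0\le e\le d$.

\noindent\emph{Proof of the claim:} We use induction on $e$. We have $\cF^{j,0}=A^j\otimes\cO$. So the case $e=0$ follows from \eqref{eq:conv} and Lemma \ref{lem:generated}. If $e>j$, then $\cF^{j,e}=\cF^{j,e-1}$. We may therefore assume $1\le e\le j$, and we put $i=j-e$.

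For $a,s\ge0$, let $\cQ^{a,s}$ be the image of $\cF^{a+s,s}$ in $(A^a/A^{a+1})\otimes\cO$. For fixed $a$ these bundles form a decreasing filtration in $s$. The kernel of $\cF^{a+s,s}\to\cQ^{a,s}$ is $\cF^{a+s,s-1}$ if $s\ge1$, and is $A^{a+1}\otimes\cO$ if $s=0$. By Lemma \ref{lem:generated}, the following holds for $t=1,2$ and $a+s\le k$:
\begin{itemize}
\item[$(*)$] $\cQ_t^{a,s}(s)$ is globally generated, and each of its sections lifts to a section of $\cF_t^{a+s,s}(s)$, that is, to an element of $J_{G_t}^{a+s}(s)$.
\end{itemize}
The lifting exists because the kernel, twisted by $s$, has no $H^1$.

For a given $\lambda$, choose a basis of $M_t$ adapted to both $A_t$ and $\Gamma_t(\lambda)$. By \eqref{eq:conv}, the tensor product of these bases is adapted to $A$ and $\Gamma(\lambda)$. Reading off the fibres, we obtain
\[
\cQ^{i,e}=\bigoplus_{a+b=i}\mathcal R_{a,b},\qquad
\mathcal R_{a,b}=\sum_{s=0}^e\cQ_1^{a,s}\otimes\cQ_2^{b,e-s},
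\]
together with exact sequences
\[
0\to\bigoplus_{s=1}^{e}\cQ_1^{a,s}\otimes\cQ_2^{b,e+1-s}
\to\bigoplus_{s=0}^{e}\cQ_1^{a,s}\otimes\cQ_2^{b,e-s}\to\mathcal R_{a,b}\to0.
\]
Here exactness holds because each basis vector lies in the summands indexed by an interval of values of $s$. All second superscripts are at most $e$, so $(*)$ applies to every factor.

The term on the left becomes globally generated after a twist by $e+1$. Since $d\ge e$, its twist by $d$ has no $H^1$. Hence $H^0(\cQ^{i,e}(d))$ is spanned by products of a section of $\cQ_1^{a,s}(s)$, a section of $\cQ_2^{b,e-s}(e-s)$, and a form of degree $d-e$ in $v$. By $(*)$, each such product lifts to an element of
\[
J_{G_1}^{a+s}(s)\,J_{G_2}^{b+e-s}(e-s)\,S\subseteq J_G^j(e),
\]
and this element is a section of $\cF^{j,e}(d)$ by Lemma \ref{lem:sections}(1). Thus every section of $\cF^{j,e}(d)$ is congruent modulo $J_G^j(e)$ to a section of $\cF^{j,e-1}(d)$. The claim follows by induction.

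\smallskip
Now let $j\le k$ and let $f\in U_G^j(e)$ be multihomogeneous, of degree $d$ in $v$. If $d\ge e$, then $f\in J_G^j(e)$ by the claim and Lemma \ref{lem:sections}(1). If $d<e$, which includes the case $e=\infty$, then $f\in J_G^j(d)\subseteq J_G^j(e)$ by the claim and Lemma \ref{lem:sections}(2). So $\tau(G^v)\ge k$ by Proposition \ref{prop:whisker}.
\end{proof}

\begin{theorem}\label{thm:blocks}
For every graph $G$ we have $\tau(G)=\min_B\tau(\overline B)$, where $B$ runs over the blocks of $G$.
\end{theorem}
\begin{proof}
For each cut vertex lying in $B$, choose one of its neighbours outside $B$. Together with $B$, these vertices induce a copy of $\overline B$. So the inequality $\le$ follows from Lemma \ref{lem:induced}.

For the converse we use induction on $|V(G)|$, and we may assume that $G$ is connected. Suppose first that each cut vertex lies in exactly two blocks, one of which is a pendant edge. Then $G=\overline B$ for some block $B$, and there is nothing to prove.

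Otherwise some cut vertex $v$ violates this condition. Let $G_1,\dots,G_r$ be the subgraphs induced by $v$ together with one component of $G-v$. Each $G_i^v$ has fewer vertices than $G$. By Lemma \ref{lem:induced} and Theorem \ref{thm:glue},
\[
\tau(G)\ge\tau(G^v)=\min_i\tau(G_i^v).
\]
Apart from the new whisker, each block of $G_i^v$ is a block of $G$ with the same cut vertices. The new whisker contributes the path $P_3$, and $\tau(P_3)=\infty$ because $J_{P_3}$ is a complete intersection. The inductive hypothesis completes the proof.
\end{proof}

\section{Cycles with whiskers}\label{sec:cycles}
Let $C$ be a cycle on $n\ge3$ vertices, with edge brackets $e_1,\dots,e_n$, and put $J=J_C$. Let $R=\K[E_1,\dots,E_n]$, with maximal ideal $\fm=(E_1,\dots,E_n)$. We regard $S$ as an $R$-algebra by $E_i\mapsto e_i$. The ring $\cG=\gr_J(S)$ is a graded $R$-module generated by $\cG_0$, where $E_i$ acts as the initial form of $e_i$.

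Deleting an edge leaves a path. So any $n-1$ of the $e_i$ form a regular sequence and generate a radical ideal \cite{HHHKR}. This makes $e_1,\dots,e_n$ a $d$-sequence, and part (1) below is a standard consequence; compare \cite{Hu}. Part (3) is \cite[Theorem 1.4(1)]{AS}, and we include a proof along the same lines.

\begin{lemma}\label{lem:gr}
\begin{enumerate}
\item Any $n-1$ of the $E_i$ form a regular sequence on $\cG$, and $\Tor_1^R(\cG,\K)$ is concentrated in degree $1$.
\item If $N$ is a finitely generated $\mathbb Z^n$-graded $R$-module with $H^0_\fm(N)=0$, then $\Tor_1^R(\cG,N)=0$.
\item $J^{(k)}=J^k$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\fq=(e_1,\dots,e_{n-1})$. If $ae_n^k\in\fq$, then $ae_n\in\fq$, because $\fq$ is radical. Since $J^k=\fq J^{k-1}+(e_n^k)$, it follows that $\fq\cap J^k=\fq J^{k-1}$ for all $k\ge1$. By the criterion of Valabrega and Valla \cite{VV}, the elements $E_1,\dots,E_{n-1}$ form a regular sequence on $\cG$, with quotient
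\[
\overline\cG=\gr_{(e_n)}(S/\fq).
\]
By symmetry, the same holds for any $n-1$ of the $E_i$. Up to a shift of degree by one, $\Tor_1^R(\cG,\K)$ is the kernel of $E_n$ on $\overline\cG$. In the reduced ring $S/\fq$, a multiple of $e_n$ that is killed by $e_n$ is zero. So this kernel lies in degree $0$.

(2) Let $\fp$ be generated by variables. By (1), $\Tor_2^R(\cG,R/\fp)=0$, and also $\Tor_1^R(\cG,R/\fp)=0$ if $\fp\ne\fm$. Using prime filtrations and direct limits, we see that $\Tor_2^R(\cG,-)$ vanishes on all $\mathbb Z^n$-graded modules, and that $\Tor_1^R(\cG,N)$ is killed by a power of $\fm$. In particular $\Tor_1^R(\cG,N[E_i^{-1}])=0$ for all $i$. Now use the embedding $N\subseteq\bigoplus_iN[E_i^{-1}]$.

(3) Let $I$ be the ideal of all brackets, a Cohen--Macaulay prime of height $n-1$. It is the only minimal prime of $\fq$ containing $e_n$. So $\fq:e_n$ is linked to $I$ and is Cohen--Macaulay \cite{PS}, and $e_n$ is regular modulo it. The components of $\overline\cG$ are copies of $S/J$ and of $S/((\fq:e_n)+(e_n))$. By (1), each $J^j/J^{j+1}$ has a finite filtration by such modules. Hence an embedded prime $P$ of $S/J^k$ has height $n$, and it must contain $I$.

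At most one vertex has both of its variables in $P$. Choose $p$ so that no other vertex does, and let $u,w$ be the neighbours of $p$. In $S_P$, the bracket $[u,w]$ lies in the ideal of the path $C-p$, and $[p,w]\in([p,u],[u,w])$. So $J_P$ is a complete intersection, and its powers have no embedded primes. This is a contradiction.
\end{proof}

For $T\subseteq V(C)$, let $\delta T$ be the set of edges meeting $T$, and let $\fp_T=(E_i:i\notin\delta T)$. If $T\ne\emptyset$, then $\fp_T\ne\fm$, and $\fp_TS=J_{C-T}S$ is generated by a regular sequence. Fix $k$ and a capacity $c$. Let $\mathcal T$ be the set of nonempty $T$ with $c(T)<\infty$, and put $m_T=k-c(T)$. By Lemma \ref{lem:gr}(3),
\begin{equation}\label{eq:U}
U_C^k(c)=J^k\cap\bigcap_{T\in\mathcal T}\fp_T^{m_T}S.
\end{equation}
Put $\fb=\bigcap_{T\in\mathcal T}\fp_T^{m_T}\subseteq R$. For $b\in\N^n$ we write $|b|=\sum_ib_i$ and $b(\delta T)=\sum_{i\in\delta T}b_i$.

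\begin{lemma}\label{lem:intersect}
The submodules $\fb\cG$ and $\bigcap_{T\in\mathcal T}\fp_T^{m_T}\cG$ of $\cG$ agree in all degrees $j\ge k$.
\end{lemma}
\begin{proof}
Let $N$ be the cokernel of the inclusion $R/\fb\to\bigoplus_{T\in\mathcal T}R/\fp_T^{m_T}$. We first show that $H^0_\fm(N)$ vanishes in every multidegree $b$ with $|b|\ge k-1$. The argument is the connectedness criterion that underlies Takayama's formula \cite{Ta}.

Let $\mathcal T_b$ be the set of $T\in\mathcal T$ with $E^b\notin\fp_T^{m_T}$, that is, with
\begin{equation}\label{eq:excess}
b(\delta T)-c(T)\ge|b|-k+1.
\end{equation}
Then $N_b$ is the space of functions $\mathcal T_b\to\K$ modulo the constants. A function is killed by a power of $E_i$ exactly when it is constant on $\{T\in\mathcal T_b:i\in\delta T\}$. Suppose that this holds for all $i$, and let $T,T'\in\mathcal T_b$. If $\delta T\cap\delta T'\ne\emptyset$, the function takes the same value at $T$ and $T'$. Otherwise the left side of \eqref{eq:excess} is additive on $T\cup T'$. The right side is nonnegative, so $T\cup T'\in\mathcal T_b$, and both values equal the value at $T\cup T'$. Thus the function is constant.

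So $H^0_\fm(N)$ has finite length and lies in degrees at most $k-2$. By Lemma \ref{lem:gr}(1), $\Tor_1^R(\cG,H^0_\fm(N))$ lies in degrees at most $k-1$. By Lemma \ref{lem:gr}(2), it maps onto $\Tor_1^R(\cG,N)$. The latter maps onto the kernel of $\cG/\fb\cG\to\bigoplus_T\cG/\fp_T^{m_T}\cG$, so this kernel vanishes in degrees at least $k$.
\end{proof}

\begin{theorem}\label{thm:cycle}
Let $X\subseteq V(C)$. If $n$ is even or $X\ne V(C)$, then $\tau(C^X)=\infty$. If $n=2m+1$ and $X=V(C)$, then $J_{C^X}^{(k)}=J_{C^X}^k$ if and only if $k\le m$.
\end{theorem}
\begin{proof}
Assume that $n$ is even, or $X\ne V(C)$, or $2k<n$. Let $c$ be infinite outside $X$. By Proposition \ref{prop:whisker}, all the asserted equalities follow if we show that $U_C^k(c)=J_C^k(c)$. Let $\fa\subseteq R$ be generated by the monomials $E^{b'}$ with $|b'|=k$ and $b'(\delta\{u\})\le c(u)$ for all $u$. Then $J_C^k(c)=\fa S$.

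\smallskip\noindent\emph{Step 1: $\fb\cap\fm^k\subseteq\fa$.}
Let $E^b\in\fb\cap\fm^k$. Then
\[
c(T)+|b|-b(\delta T)\ge k\qquad\text{for all }T\subseteq V(C).
\]
In a bipartite graph, the max-flow min-cut theorem says that these inequalities give an integer vector $b'\le b$ as in the definition of $\fa$. This settles the case of even $n$.

Let $n$ be odd. If some $c(u)=\infty$, split $u$ into two vertices of infinite capacity. If some $b_i=0$, delete the edge $i$. If some $c(u)=0$, delete $u$. In each case we obtain a path that satisfies the same inequalities, and the bipartite case applies. In the remaining case $2k<n$, and all $b_i$ and $c(u)$ are positive. Then any matching of size $k$ provides $b'$.

\smallskip\noindent\emph{Step 2: if $T\ne\emptyset$ and $f\in\fp_T^rS\cap J^j$, then the class of $f$ in $\cG_j$ lies in $\fp_T^r\cG$.}
We may assume $f\notin J^{j+1}$ and $r\ge1$, so that $r\le j$. Write $f=\sum g_be^b$, where $E^b$ runs over the monomial generators of $\fp_T^r$ and all $g_b\in J^s$. Choose $s\le j-r$ as large as possible.

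Suppose that $s<j-r$. Then the classes of the $g_b$ in $\cG_s$ form a relation on the $E^b$. By Lemma \ref{lem:gr}(2), $\Tor_1^R(\cG,R/\fp_T^r)=0$. So this relation is a $\cG$-linear combination of the linear syzygies of $\fp_T^r$. These syzygies also hold among the $e^b$ in $S$. Subtracting a lift of the combination moves all $g_b$ into $J^{s+1}$, which is a contradiction. Hence $s=j-r$, as required.

\smallskip\noindent\emph{Step 3.}
Let $f\in U_C^k(c)$ be homogeneous and nonzero, of $J$-adic order $j$. By \eqref{eq:U}, $j\ge k$. By Step 2 and Lemma \ref{lem:intersect}, the initial form of $f$ lies in $(\fb\cG)_j=\fb_j\cG_0$. By Step 1, it lies in $\fa\cG$. So we can subtract from $f$ a homogeneous element of $\fa S$ and increase its order. The order of a nonzero form is bounded by its degree, so after finitely many steps we find $f\in\fa S$.

\smallskip
It remains to treat $n=2m+1$, $X=V(C)$ and $k>m$. This case is \cite[Theorem 1.5]{AS}, and here is an explicit element. Number the vertices of $C$ cyclically, let $i'$ be the leaf at $i$, and put
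\[
f=x_1\cdots x_n\,[1,2]^{k-m-1}\prod_{i=1}^n[i',(i+1)']^k.
\]
If a colouring gives nonzero colours to two consecutive vertices of $C$, then the last product has order at least $k$. Otherwise at least $m+1$ vertices of $C$ are coloured zero. In both cases $\ord_\varphi f\ge k$, so $f\in J_{C^X}^{(k)}$. Now substitute $i'=(1,t_i)$ and $i=z_i(1,t_i)$, with distinct $t_i\in\K$ and variables $z_i$. The edge brackets become quadrics or zero, while $f$ becomes a nonzero form of degree $2k-1$. Hence $f\notin J_{C^X}^k$.
\end{proof}

\section{Cactus and block graphs}\label{sec:cactus}
A \emph{cactus graph} is one whose blocks are cycles, edges or single vertices. A \emph{block graph} is one whose blocks are complete. We can treat both classes at once.

\begin{theorem}\label{thm:cactus}
Let $G$ be a graph in which every block is a cycle or a complete graph, and let $k\ge1$. Then the following are equivalent:
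\begin{enumerate}
\item $J_G^{(k)}=J_G^k$;
\item $J_G^{(j)}=J_G^j$ for all $j\le k$;
\item no odd cycle of length less than $2k$, with a whisker at each vertex, is an induced subgraph of $G$;
\item no odd cycle of $G$ of length less than $2k$ consists of cut vertices of $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(2)\Rightarrow(1)$ is trivial, and $(1)\Rightarrow(3)$ follows from Lemma \ref{lem:induced} and Theorem \ref{thm:cycle}.

$(3)\Rightarrow(4)$. Suppose that such a cycle exists, and let $B$ be its block. If $B$ is complete, then $k\ge2$ and $\overline B$ contains an induced net. Otherwise $\overline B$ is the cycle with a whisker at each vertex. Since $\overline B$ is an induced subgraph of $G$, both cases contradict (3).

$(4)\Rightarrow(2)$. We may assume $k\ge2$. By Theorem \ref{thm:blocks}, it suffices to show that $\tau(\overline B)\ge k$ for each block $B$. For a cycle this is Theorem \ref{thm:cycle}. If $B$ is complete, then by (4) it contains at most two cut vertices. So $\overline B$ is a closed graph. For closed graphs all symbolic and ordinary powers agree, by \cite[Corollary 3.4]{EH}.
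\end{proof}

\begin{corollary}\label{cor:trees}
The equality $J_G^{(k)}=J_G^k$ holds for all $k$ if $G$ is a forest or a bipartite cactus graph. For a block graph, it holds for all $k$ if and only if it holds for some $k\ge2$, if and only if $G$ is net-free.
\end{corollary}

Whenever $\tau(G)=\infty$, each power of $J_G$ is an intersection of valuation ideals by \eqref{eq:ZN}. In particular, the Rees algebra of $J_G$ is normal for forests, bipartite cactus graphs and net-free block graphs.

\section{Cones and joins}\label{sec:joins}
The \emph{join} $G_1*G_2$ is obtained from $G_1\sqcup G_2$ by making every vertex of $G_1$ adjacent to every vertex of $G_2$. A cone is a join with a single vertex. In this section $\K$ has characteristic zero.

Let $I\subseteq S$ be the ideal of all brackets. For a multidegree $a$, let $S_{a,p}$ be the $\mathrm{SL}_2$-isotypic component of $S_a$ of highest weight $|a|-2p$. By \cite{DEP}, we have $I^{(k)}=I^k$ and $I^k\cap S_a=\bigoplus_{p\ge k}S_{a,p}$. Multiplication by a bracket is $\mathrm{SL}_2$-linear and raises $p$ by one. Projecting onto isotypic components, we obtain
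\begin{equation}\label{eq:isotypic}
\fa\cap I^k=\fa I^{k-i}
\end{equation}
for every ideal $\fa$ generated by products of $i$ brackets.

\begin{theorem}\label{thm:join}
If $\operatorname{char}\K=0$, then $\tau(G_1*G_2)=\min\{\tau(G_1),\tau(G_2)\}$.
\end{theorem}
\begin{proof}
The inequality $\le$ is Lemma \ref{lem:induced}. Let $G=G_1*G_2$, where both graphs are nonempty, and let $k\le\tau(G_1),\tau(G_2)$. Let $f\in J_G^{(k)}$ be multihomogeneous, of total degree $d_t$ in the vertices of $G_t$. Put $i_1=\max\{0,k-d_2\}$ and $i_2=\max\{0,k-d_1\}$.

The colourings that vanish on $G_2$ show that $f\in J_{G_1}^{i_1}S$. In the same way $f\in J_{G_2}^{i_2}S$. The constant colourings show that $f\in I^k$. The first two ideals involve disjoint sets of variables, so \eqref{eq:isotypic} gives
\[
f\in J_{G_1}^{i_1}J_{G_2}^{i_2}I^{k-i_1-i_2}.
\]
Thus $f$ is a linear combination of products $g$ of brackets and variables, each having the multidegree of $f$. Such a product has at least $k$ brackets, and at least $i_t$ of them are edges of $G_t$. It remains to show that $g\in J_G^k$.

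Suppose that $g$ has $\varepsilon_t$ brackets that are edges of $G_t$, and $s_t$ brackets that are non-edges within $G_t$. Let $\rho$ be the number of its brackets between $G_1$ and $G_2$. By symmetry we assume $s_1\ge s_2$. Let $z$ be the number of factors of $g$ that are single variables of $G_2$. Then $d_2=2s_2+2\varepsilon_2+z+\rho$. For $u,u'\in V(G_1)$ and $w,w'\in V(G_2)$ we have
\begin{align*}
[u,u'][w,w']&=[u,w][u',w']-[u,w'][u',w]\in J_G^2,\\
[u,u']\,x_w&=[u,w]\,x_{u'}-[u',w]\,x_u\in J_G,
\end{align*}
and likewise for $y_w$. Pair the $s_1$ non-edges within $G_1$ with as many as possible of the $s_2+\varepsilon_2+z$ factors that involve only $G_2$, using the $s_2$ non-edges first.

If all $s_1$ non-edges are paired, then every bracket of $g$ contributes one to the exponent, and $g\in J_G^k$. Otherwise all the $s_2+\varepsilon_2+z$ factors are used, and $g$ lies in the power of $J_G$ with exponent
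\[
\varepsilon_1+\rho+2s_2+2\varepsilon_2+z=\varepsilon_1+d_2\ge k.\qedhere
\]
\end{proof}

\begin{corollary}
In characteristic zero, $J_G^{(k)}=J_G^k$ for all $k$ in each of the following cases:
\begin{enumerate}
\item $G$ is $P_4$-free;
\item $G$ is connected and $S/J_G$ is level of regularity $2$;
\item $G$ is connected and $S/J_G$ is pseudo-Gorenstein of regularity $3$.
\end{enumerate}
\end{corollary}
\begin{proof}
The $P_4$-free graphs are those built from single vertices by disjoint unions and joins. By \cite{RS}, the graphs in (2) and (3) are built from complete graphs and paths by disjoint unions and cones. Apply Theorem \ref{thm:join}, Lemma \ref{lem:induced} and Corollary \ref{cor:trees}.
\end{proof}

\section{Examples with other blocks}\label{sec:examples}
The field is again arbitrary. None of the following graphs contains an induced odd cycle with a whisker at each vertex. So Theorem \ref{thm:cactus} does not extend to chordal graphs, to bipartite graphs, or to the weakly closed graphs of \cite{Ma}.

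\begin{example}
Let $B$ be the complete graph on $\{c,p,q,w\}$ without the edge $pq$. Let $G=B^{\{c,p,q\}}$, with leaves $c',p',q'$. This graph is chordal and net-free. Put
\[
f=x_c^2x_px_q\,[c',w]\,\bigl([c',p'][c',q'][p',q']\bigr)^3.
\]
Consider a colouring in which the leaves have nonzero colours. If two leaves have the same colour, the last factor has order at least $3$. So assume that their colours are distinct. If $c$ has a nonzero colour, then $p$ and $q$ are coloured zero, and $[c',w]$ has positive order. If $c$ is coloured zero, then so is one of $p,q,w$. Hence $f\in J_G^{(3)}$.

Now substitute $u'=(1,t_u)$ and $u=z_u(1,t_u)$ for $u=c,p,q$, with distinct $t_u\in\K$. The edge brackets become quadrics or zero, and $f$ becomes a nonzero form of degree $5$. So $f\notin J_G^3$.
\end{example}

For the next two examples, recall that the products of $k$ brackets in which each of $2k$ vertices occurs once span a space $W_k$ whose dimension is the Catalan number. Thus $\dim W_3=5$ and $\dim W_4=14$. For a graph $G$ on these $2k$ vertices, the component of $J_G^k$ of multidegree $(1,\dots,1)$ is spanned by the perfect matchings of $G$. An element of $W_k$ has order at least $k$ for any colouring that has at least $k$ zeros or only one nonzero colour.

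\begin{example}
Let $G$ be the triangular prism. It is weakly closed, being the complement of the $6$-cycle. Since $G$ is $3$-connected, $W_3\subseteq J_G^{(3)}$. But $G$ has only four perfect matchings, so $J_G^{(3)}\ne J_G^3$.
\end{example}

\begin{example}
Let $G$ be the graph of the $3$-dimensional cube, which is bipartite. The only disconnecting sets of size at most $3$ are the neighbourhoods of the vertices. Deleting the neighbours of $u$ leaves $u$ and the closed neighbourhood $D$ of the opposite vertex. So $f\in W_4$ lies in $J_G^{(4)}$ as soon as it vanishes whenever the four vectors of one of the eight sets $D$ are equal.

Setting the vectors of $D$ equal to $p$ turns $f$ into $\theta_D(f)\prod_{w\notin D}[p,w]$, where $\theta_D$ is a linear form on $W_4$. Evaluating on products of brackets shows that $\theta_D$ does not change when $D$ is replaced by its complement. The eight sets form four complementary pairs, so $\dim(W_4\cap J_G^{(4)})\ge10$. The cube has nine perfect matchings, and therefore $J_G^{(4)}\ne J_G^4$.
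\end{example}

In view of Theorem \ref{thm:blocks}, a complete classification amounts to the following.

\begin{question}
For which $2$-connected graphs $B$ and which sets $X\subseteq V(B)$ is $\tau(B^X)=\infty$?
\end{question}

Section \ref{sec:joins} is the only place where the characteristic was restricted.

\begin{question}
Does Theorem \ref{thm:join} hold in positive characteristic? Can $\tau(G)$ depend on the field?
\end{question}

\end{document}
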